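# The low Mach number limit of non-resistive, heat-conducting MHD with ill-prepared data: no-slip and general slip boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that strong solutions of the full compressible MHD equations without magnetic diffusion exist for a time independent of the Mach number and converge, along subsequences, to solutions of incompressible MHD. The data are large and ill-prepared, and the domain is any smooth bounded domain. The velocity satisfies the no-slip condition or any Navier condition. For no-slip walls in a generic domain the convergence is strong, and the solutions exist as long as the limit flow stays regular.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, and let $\mu,\kappa>0$, $2\mu+3\xi\ge0$. Write the density as $\rho=1+\varepsilon\sigma$ and the temperature as $\mathcal T=1+\varepsilon\theta$. Set
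$$d=\operatorname{div}u,\qquad D_t=\partial_t+u\cdot\nabla,\qquad \pi=\sigma+\theta+\varepsilon\sigma\theta,$$
$$\mathbb S(u)=\mu(\nabla u+\nabla u^T)+\xi dI,\qquad \Phi=\mathbb S(u):\nabla u,\qquad \mathbb M=H\otimes H-\tfrac12|H|^2I .$$
We study the system of Ou and Yang [1]:
$$\begin{aligned}
&\sigma_t+\operatorname{div}(\sigma u)+d/\varepsilon=0,&&\rho D_tu+\nabla\pi/\varepsilon=\operatorname{div}\mathbb S(u)+\operatorname{div}\mathbb M,\\
&\rho D_t\theta+\pi d+d/\varepsilon=\kappa\Delta\theta+\varepsilon\Phi,\quad&&D_tH=H\cdot\nabla u-dH,\quad\operatorname{div}H=0 .
\end{aligned}\tag{1.1}$$
On $\partial\Omega$ we impose $\partial_n\theta=0$ and one of
$$\text{(D)}\quad u=0,\qquad\qquad\text{(N)}\quad u\cdot n=0,\quad(\mathbb S(u)n+\beta u)_{\rm tan}=0 .$$
Here $\beta$ is any smooth symmetric matrix field. The choice $\beta=2\mu\nabla n$ gives the vorticity-slip condition $n\times\operatorname{curl}u=0$.

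### Known results

Ou and Yang [1] obtained a uniform existence time and the incompressible limit for (1.1) with ill-prepared data. They assume vorticity slip, a simply connected domain, weighted $H^3$ data with two controlled time derivatives, and higher compatibility conditions.

Other results for strong solutions with ill-prepared data and slip boundaries are due to Gu–Ou–Yang [2] (isentropic MHD), Masmoudi–Rousset–Sun [3] (Navier slip), Sun [4] (large temperature variations) and Ou–Wang [5] (anelastic limit).

Under (D), uniform bounds for strong solutions are known for *well-prepared* data; the most recent result is by Gu–Jiang–Ju–Ou [6]. For ill-prepared data and *weak* solutions of the Navier–Stokes equations, Desjardins–Grenier–Lions–Masmoudi [7] showed that a boundary layer damps the sound waves; see also [8].

Masmoudi–Sun–Wang–Zhang [9] treated strong isentropic solutions with (D) and ill-prepared data in a flat strip, with vanishing vertical viscosity and a small-divisor condition. They point out that the problem with fixed viscosity had not been addressed. To my knowledge it has remained open, even for $H=0$.

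### New results

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $L^rX=L^r(0,T;X)$. Let $P$ be the Leray projection, $Q=I-P$, and let $\Pi f$ be the mean of $f$. Fix $\alpha\in(0,1)$ and $p\in(3,\frac{31}{10}]$, and put $\gamma=\frac1{10}(1-\frac3p)$.

We assume that $u_0,\theta_0$ satisfy the boundary conditions, that $\operatorname{div}H_0=0$, and that
$$\|(\sigma_0,u_0,\theta_0)\|_{H^1}+\varepsilon\|(\sigma_0,u_0,\theta_0)\|_{H^2}+\|H_0\|_{C^\alpha}+\varepsilon\|H_0\|_{W^{1,p}}\le M.\tag{1.2}$$
The data may depend on $\varepsilon$. No other compatibility condition is imposed.

**Theorem 1 (uniform existence).** Assume (D) or (N). There are $T,\varepsilon_0,C,\alpha'>0$, depending only on $M,\Omega,p,\alpha$ and the coefficients, with the following property. For $\varepsilon\le\varepsilon_0$, the unique strong solution of (1.1) exists on $[0,T]$, satisfies $\frac12\le\rho,\mathcal T\le2$, and obeys
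$$\begin{aligned}
&\sum_{k=0,1}\Big(\|(\varepsilon\partial_t)^k(\sigma,u,\theta)\|_{L^\infty L^2}+\|(\varepsilon\partial_t)^k(u,\theta)\|_{L^2H^1}\Big)+\|d\|_{L^\infty L^2\cap L^pL^p}+\|u\|_{L^3C^\gamma}\\
&\qquad+\|(\sigma,\theta)\|_{L^3W^{1,p}}+\varepsilon\|(u,\theta)\|_{L^3W^{2,p}}+\|H\|_{L^\infty C^{\alpha'}}+\varepsilon\|H\|_{L^\infty W^{1,p}}\le C .
\end{aligned}\tag{1.3}$$

In the next two theorems assume also that, as $\varepsilon\to0$, $(\sigma_0,u_0,\theta_0)\to(\bar\sigma_0,\bar u_0,\bar\theta_0)$ in $L^2$ and $H_0\to h_0$ uniformly. Put $\bar\pi=\Pi(\bar\sigma_0+\bar\theta_0)$.

**Theorem 2 (the limit).** Assume (D) or (N). Every sequence $\varepsilon\to0$ has a subsequence along which

- $Pu\to v$ in $L^2C(\bar\Omega)$, and $H\to h$ uniformly on $[0,T]\times\bar\Omega$;
- $\theta-\sigma\to2\vartheta-\bar\pi$ in $L^2L^2$, and $(Qu,\sigma+\theta)\rightharpoonup(0,\bar\pi)$ in $L^2H^1$.

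The limit is a weak solution, with the same boundary conditions, of
$$\begin{gathered}v_t+v\cdot\nabla v+\nabla\varpi=\mu\Delta v+h\cdot\nabla h,\qquad h_t=\operatorname{curl}(v\times h),\qquad\operatorname{div}v=\operatorname{div}h=0,\\
2(\vartheta_t+v\cdot\nabla\vartheta)=\kappa\Delta\vartheta,\qquad(v,h,\vartheta)|_{t=0}=\big(P\bar u_0,\,h_0,\,\tfrac12(\bar\theta_0-\bar\sigma_0+\bar\pi)\big).\end{gathered}\tag{1.4}$$
Here $h\cdot\nabla h$ acts on a test field $\varphi$ as $-\int h\otimes h:\nabla\varphi+\int_{\partial\Omega}(h\cdot n)(h\cdot\varphi)$.

Following [7], consider the condition

**(S)** No nonconstant Neumann eigenfunction $e$ of $\Omega$ has $\nabla e=0$ on all of $\partial\Omega$.

If (S) fails, the functions $\partial_ie$ are three independent Dirichlet eigenfunctions with the same eigenvalue. So (S) holds whenever the Dirichlet spectrum is simple, which is the generic case [10].

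**Theorem 3 (no-slip walls).** Assume (D) and (S).

(a) In Theorem 2, $u\to v$ in $L^2C(\bar\Omega)$ and $(\sigma,\theta)\to(\bar\pi-\vartheta,\vartheta)$ in $L^2L^2$.

(b) If $(Q\bar u_0,\bar\sigma_0+\bar\theta_0-\bar\pi)\ne0$, then $\|u\|_{L^2(0,T';H^2)}\to\infty$ for every $T'\in(0,T]$.

(c) Suppose that $\varepsilon\|H_0\|_{W^{1,p}}\to0$, and that (1.4) has a solution on a finite interval $[0,T_1]$ with $v\in L^\infty L^6\cap L^2H^1_0\cap L^1W^{1,\infty}$ and $h\in L^\infty W^{1,p}$. Then, for small $\varepsilon$, the solution of (1.1) exists on $[0,T_1]$ and satisfies (1.3) there with a constant independent of $\varepsilon$. The whole family converges to the given solution.

The hypotheses of [1] imply (1.2). Thus, even for vorticity slip, we obtain uniform existence and convergence for much rougher data, and without the topological and compatibility assumptions. Our uniform norms are weaker than the $L^\infty H^2\cap L^2H^3$ norm of [1]. Part (b) shows that this is unavoidable under (D).

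**Method.** Under (D) the sound waves create a layer in which $\nabla u$ has size $\varepsilon^{-1/2}$. This gradient stretches the undiffused magnetic field. We never bound $\int\|\nabla u\|_\infty dt$ uniformly. Instead we use two facts:

1. The energy bound gives the boundary trace of $P(\rho u)$ a quarter of a time derivative. This leads to a uniform Hölder bound for $u$.
2. A Hölder bound for $u$ makes $\nabla u$ integrable along particle paths in the sense of Young. This bounds the flow map in a Hölder space above $C^1$.

## 2. Tools

Fix $s_0>0$ with $2s_0<\min(\alpha,\gamma/2)$, and fix $q>3/s_0$. For $s\in[s_0,2s_0]$ let $\mathbb A=\mathbb A_s=W^{s,q}(\Omega)$. This is an algebra, invariant under bi-Lipschitz changes of variable. With $\alpha'=s_0-3/q$,
$$W^{1,p}\subset C^{10\gamma}\subset C^\gamma\subset\mathbb A\subset C^{\alpha'},\qquad C^\alpha\subset\mathbb A .$$
All constants below are uniform in $s\in[s_0,2s_0]$.

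### 2.1 Classical linear theory

Let $V^r$ be the fields in $W^{1,r}$ with $\varphi=0$ on $\partial\Omega$ in case (D), or $\varphi\cdot n=0$ in case (N). Write $V=V^2$ and $W^{-1,r}=(V^{r'})^*$.

The operator $\mathcal L=\lambda-\operatorname{div}\mathbb S$ has the symmetric form
$$\mathcal B(w,\varphi)=\int\mathbb S(w):\nabla\varphi+\lambda\int w\cdot\varphi+\int_{\partial\Omega}\beta w\cdot\varphi .$$
On $V$, $\mathcal B(w,w)$ equals $\mu\|\nabla w\|_2^2+(\mu+\xi)\|\operatorname{div}w\|_2^2+\lambda\|w\|_2^2$ plus a boundary term of order zero. Fix $\lambda$ so large that $\mathcal B$ is coercive. We use the following facts for $1<r<\infty$. In them $\beta$ is a lower-order perturbation.

**(E1)** [11, 12] The Lamé problem $\mathcal Lw=f$ and the Stokes problem $\mathcal Lw+\nabla\varpi=f$, $\operatorname{div}w=g$ (with $\Pi g=\Pi\varpi=0$) are uniquely solvable under (D) or (N). For $k=-1,0,1$,
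$$\|w\|_{W^{k+2,r}}+\|\varpi\|_{W^{k+1,r}}\lesssim\|f\|_{W^{k,r}}+\|g\|_{W^{k+1,r}},$$
with $\varpi,g$ omitted for Lamé. For $k=0$, boundary data in the usual trace spaces are allowed. The Lamé statement also holds with $\xi+\zeta$ in place of $\xi$ when $\operatorname{Re}\zeta\ge0$, since the form stays coercive.

**(E2)** [13] The Stokes operator $A=P\mathcal L$ generates an analytic semigroup on $PL^r$. For $t\le1$, $r\le r_1<\infty$ and $k\le2$,
$$\|e^{-tA}f\|_{W^{k,r_1}}\lesssim t^{-\frac k2-\frac32(\frac1r-\frac1{r_1})}\|f\|_r,\qquad\|e^{-tA}f\|_{C^\gamma}\lesssim t^{-\frac\gamma2-\frac3{2r}}\|f\|_r .$$

**(E3)** [14] The Neumann Laplacian $\Delta_N$ has maximal $L^3$-regularity on $L^p$, and $(1-\Delta_N)^{1/2}:W^{1,p}\to L^p$ is an isomorphism. Hence it also has maximal regularity on $W^{1,p}$.

Write $S=A^{-1}P$.

**Lemma 2.1.** For $\tau\le1$, matrix fields $G$, and $y=Py\in W^{1,p}$,
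$$\|\nabla S\operatorname{div}G\|_{\mathbb A}\lesssim\|G\|_{\mathbb A},\qquad\|e^{-\tau A}P\operatorname{div}G\|_{C^\gamma}\lesssim\tau^{-\frac12-\gamma}\|G\|_\infty,\tag{2.1}$$
$$\|Ae^{-\tau A}y\|_{C^\gamma}\lesssim\tau^{4\gamma-1}\|y\|_{W^{1,p}}+\tau^{-1-\gamma}\|y\|_{L^\infty(\partial\Omega)}.\tag{2.2}$$
The last term is absent in case (N).

*Proof.* We have $(\operatorname{div}G,\varphi)=-(G,\nabla\varphi)+\int_{\partial\Omega}Gn\cdot\varphi$. Let $k=0,1$. By (E1), the first functional produces a solution in $W^{k+1,q}$ when $G\in W^{k,q}$. The second does so when $Gn\in W^{k-1/q,q}(\partial\Omega)$. Real interpolation and the trace theorem ($s>1/q$) give the first estimate.

The operator $e^{-\tau A}:L^q\to C^\gamma$ has norm $\lesssim\tau^{-\gamma}$. So for the other two estimates it suffices to bound $L^q$ norms, which we do by duality. Let $\Psi=e^{-\tau A}\varphi$ with $\|\varphi\|_{q'}=1$. Then $|(\operatorname{div}G,\Psi)|\lesssim\|G\|_\infty\|\Psi\|_{W^{1,q'}}\lesssim\tau^{-1/2}\|G\|_\infty$. Also
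$$(y,A\Psi)=(y,\mathcal L\Psi)=\lambda(y,\Psi)+\int\mathbb S(\Psi):\nabla y-\int_{\partial\Omega}\mathbb S(\Psi)n\cdot y .$$
The volume terms are $\lesssim\|y\|_{W^{1,p}}\|\Psi\|_{W^{1,p'}}\lesssim\tau^{5\gamma-1}\|y\|_{W^{1,p}}$. In case (N) the boundary term is $\int_{\partial\Omega}\beta\Psi\cdot y$, which obeys the same bound. In case (D) it is $\lesssim\|\Psi\|_{W^{2,q'}}\|y\|_{L^\infty(\partial\Omega)}\lesssim\tau^{-1}\|y\|_{L^\infty(\partial\Omega)}$. ∎

### 2.2 Fixed Mach number

For fixed $\varepsilon$ we use the standard local theory; see [15] for (D). Let $\sigma_0,H_0\in W^{1,p}$ with $\rho_0>0$, and let $u_0,\theta_0\in H^2$ satisfy the boundary conditions. There is a unique maximal *strong solution* on $[0,T_\varepsilon)$. It has $\rho>0$ and, on compact time intervals,
$$(\sigma,H)\in CW^{1,p},\qquad(u,\theta)\in L^pW^{2,p},\qquad(u_t,\theta_t)\in CL^2\cap L^2H^1 .$$
If $T_\varepsilon<\infty$, then $\|(\sigma,H)\|_{W^{1,p}}+\|(u,\theta)\|_{H^2}+\|1/\rho\|_\infty$ is unbounded.

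We recall the argument, which covers both boundary conditions. Let $X$ be the flow of $u$ and $F=\nabla X$. Then
$$\rho\circ X=\rho_0/\det F,\qquad H\circ X=FH_0/\det F.\tag{2.3}$$
In Lagrangian coordinates the remaining equations are a parabolic Lamé system and a heat equation. Their linearizations are isomorphisms in $W^{2,1}_p$ [16], and $H^2\subset W^{2-2/p,p}$. Each top-order perturbation, in $\Omega$ or on $\partial\Omega$, contains a factor $F-I$ or $X-\mathrm{id}$. These are $O(t^{1-1/p})$ in $W^{1,p}$ and $W^{2,p}$ respectively. The other terms gain a power of $t$, so the contraction principle applies.

Next, $f=\operatorname{div}\mathbb M$ satisfies, for $\varphi\in V$,
$$\langle f_t,\varphi\rangle=\int\big(\operatorname{div}D_t\mathbb M-\partial_ju_k\,\partial_k\mathbb M_{\cdot j}\big)\cdot\varphi+\int f\cdot(u\cdot\nabla\varphi+d\varphi).\tag{2.4}$$
Here $D_t\mathbb M$ is quadratic in $H$ and linear in $\nabla u$. Hence the source in $\rho u_t-\operatorname{div}\mathbb S(u)=\dots$ lies in $CL^2$, with time derivative in $L^2V^*$. Linear parabolic regularity gives $u_t\in CL^2\cap L^2V$ and the energy identity for $u_t$. The same argument then applies to $\theta_t$.

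### 2.3 The Cosserat operator

Define
$$W\phi=-\mathcal L^{-1}\nabla\phi,\qquad K=\operatorname{div}W,\qquad\tilde K=K+\Pi .$$
By (E1), $W$ gains one derivative on $L^p$ and on $W^{1,p}$, and $\tilde K$ is invertible on both spaces. Put $B=W\tilde K^{-1}$. If $\Pi g=0$, then $Bg$ solves the Stokes problem with $f=0$ and divergence $g$.

**Lemma 2.2.** Let $u\in W^{2,p}$ with $u\cdot n=0$, and let $Z=u\cdot\nabla$. There is $c>0$ such that, in operator norm on $W^{1,p}$,
$$\|e^{-t\tilde K}\|\lesssim e^{-2ct},\qquad\|[Z,e^{-t\tilde K}]\|\lesssim e^{-ct}\|u\|_{W^{2,p}},\qquad\|[Z,\nabla B]\|\lesssim\|u\|_{W^{2,p}} .$$

*Proof.* On constants $\tilde K=I$. Let $\Pi g=0$, $\operatorname{Re}\zeta\ge0$ and $\zeta\ne0$. The equation $(\zeta+K)\phi=g$ is equivalent to
$$\mathcal Lw-\zeta^{-1}\nabla\operatorname{div}w=-\zeta^{-1}\nabla g,\qquad\phi=(g-\operatorname{div}w)/\zeta .$$
This is uniquely solvable by (E1). So the bounded operator $\tilde K$ has its spectrum in $\{\operatorname{Re}\zeta>0\}$, and the first bound follows.

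For the commutators we may take $u,\phi$ smooth, by density. With $w=W\phi$, the field $\tilde w=Zw-WZ\phi$ solves
$$\mathcal L\tilde w=[\mathcal L,Z]w+[\nabla,Z]\phi .$$
The right side is $\lesssim\|u\|_{W^{2,p}}\|\phi\|_{W^{1,p}}$ in $L^p$, because $p>3$.

Since $Z$ is tangential, $\tilde w=0$ on $\partial\Omega$ in case (D). In case (N), write the second boundary condition as $\mathcal Nw=0$. Then $\tilde w\cdot n=-w\cdot Zn$ and $\mathcal N\tilde w=[\mathcal N,Z]w$. These are traces of functions obeying the same bound in $W^{2,p}$ and $W^{1,p}$ respectively.

By (E1), $\|[Z,W]\phi\|_{W^{2,p}}\lesssim\|u\|_{W^{2,p}}\|\phi\|_{W^{1,p}}$. This bounds $[Z,\nabla W]$ and $[Z,\tilde K]$ on $W^{1,p}$. We conclude with the identities
$$[Z,\tilde K^{-1}]=-\tilde K^{-1}[Z,\tilde K]\tilde K^{-1},\qquad[Z,e^{-t\tilde K}]=-\int_0^te^{-(t-\tau)\tilde K}[Z,\tilde K]e^{-\tau\tilde K}d\tau .\qquad∎$$

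### 2.4 Linear equations with oscillating coefficients

**Lemma 2.3.** Let $a\ge1$, $\omega=\int_0^Ta^2$ and $0<\delta<1$. Let $\Gamma(t)$ be a matrix with entries in $\mathbb A$ such that $\|\Gamma\|_{\mathbb A}/a^2$ is bounded. Suppose that for each $\ell\in(0,1]$ we can write $\Gamma=g_\ell+n_\ell'$, with
$$\|n_\ell\|_{\mathbb A}\le C_0\ell^{1+\delta}a,\qquad\|g_\ell\|_{\mathbb A}\le C_0(\ell^{\delta-1}a+a^2)\quad\text{a.e.}$$
If $\omega$ is small in terms of $C_0$ and $\delta$, the solution of $F'=\Gamma F$, $F(0)=I$ satisfies $\|F-I\|_{L^\infty\mathbb A}\le C(C_0,\delta)\,\omega^{(1+\delta)/2}$.

*Proof.* Fix $t<t'$. Put $a_*=\|a\|_{L^2(t,t')}$ and $\ell_k=2^{-k}\sqrt{t'-t}$. Choose
$$t_k\in t+\ell_k^2[\tfrac13,\tfrac23],\qquad t_k'\in t'-\ell_k^2[\tfrac13,\tfrac23],\qquad t_0=t_0',$$
outside the exceptional null sets, with $a(t_k),a(t_k')\lesssim a_*/\ell_k$. The decomposition with $\ell=\ell_k$ gives
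$$\Big\|\int_{t_{k+1}}^{t_k}\Gamma\Big\|\lesssim\ell_k^\delta a_*+\int_{t_{k+1}}^{t_k}a^2,$$
and likewise for the primed points. Summing, and using $t'-t\le a_*^2\le1$, we get $\|\int_t^{t'}\Gamma\|\lesssim a_*^{1+\delta}$.

Take $\int_0^ta^2$ as the new time variable. Then $Y=\int_0^t\Gamma$ has Hölder seminorm $[Y]\lesssim1$ of exponent $\nu=\frac{1+\delta}2>\frac12$, and $[F]$ is finite. Young's inequality [17] states that
$$\Big\|\int_t^{t'}dY\,(F-F(t))\Big\|\lesssim[Y][F]\,|t'-t|^{2\nu}.$$
Hence $[F]\lesssim1+\omega^\nu[F]$, which proves the claim. ∎

## 3. The uniform estimate

Put $(\Sigma,U,\Theta)=\varepsilon\partial_t(\sigma,u,\theta)$ and
$$\begin{aligned}\mathcal D_s(t)={}&\|(\sigma,u,\theta)\|_6+\|(\sigma,\theta)\|_{W^{2/5,p}}+\|(\Sigma,U,\Theta)\|_2+\varepsilon^{2/3}\|(\sigma,\theta)\|_{W^{1,p}}\\&+\varepsilon\|(u,\theta)\|_{W^{7/5,p}}+\|H\|_{\mathbb A_s}+\varepsilon\|H\|_{W^{1,p}} .\end{aligned}$$

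**Proposition 3.1.** For each $M_1$ there are $T,\varepsilon_0,C>0$ with the following property. If $\varepsilon\le\varepsilon_0$, $s\in[s_0,2s_0]$, $t_0<T_\varepsilon$ and $\mathcal D_s(t_0)\le M_1$, then $T_\varepsilon>t_0+T$. On $[t_0,t_0+T]$ we have $\frac12\le\rho,\mathcal T\le2$, the bound (1.3), and $\|H\|_{\mathbb A_s}\le C$.

This implies Theorem 1. Indeed, (1.2) gives $\varepsilon\|(\sigma_0,\theta_0)\|_\infty\lesssim\varepsilon^{1/2}$ and $\varepsilon^{2/3}\|(\sigma_0,\theta_0)\|_{H^{5/3}}\lesssim1$. Equations (1.1) at $t=0$ and the inequality $\|fg\|_{H^1}\lesssim\|f\|_{H^2}\|g\|_{H^1}$ bound $(\Sigma,U,\Theta)(0)$ in $L^2$. Sobolev embeddings then give $\mathcal D_s(0)\le C(M)$.

To prove the proposition take $t_0=0$, and define
$$a(t)=1+\|(\sigma,\theta)\|_{W^{1,p}}+\|u\|_{C^\gamma}+\|d\|_p+\varepsilon\|(u,\theta)\|_{W^{2,p}},\qquad b(t)=\|(d,U,\Theta)\|_p,$$
$$N(T)=\|(\sigma,u,\theta,\Sigma,U,\Theta)\|_{L^\infty L^2}+\|(u,\theta,U,\Theta)\|_{L^2H^1}+\|d\|_{L^pL^p}+\varepsilon^{2/3}\|\sigma\|_{L^\infty W^{1,p}}+\|a\|_{L^3}.$$
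Assume that $T<\min(1,T_\varepsilon)$ and $N(T)\le R$. In this section:

- $C$ may depend on $M_1$ but **not** on $R$;
- $\lesssim$ and $O(\cdot)$ may depend on $M_1$ and $R$;
- $\iota$ denotes any quantity $\lesssim(T+\varepsilon)^c$ with a fixed $c>0$.

We show that $N(T)\le C+\iota$ once $T+\varepsilon$ is small in terms of $R$.

### Step 0. First consequences

Since $L^\infty L^2\cap L^2H^1\subset L^{10/3}L^{10/3}$, we have $\|b\|_{L^p}\lesssim1$. Hence $\|b\|_{L^3}+\|a\|_{L^2}=\iota$.

The inequality $\frac d{dt}\|u\|_6^3\le3\varepsilon^{-1}\|U\|_2\|u\|_\infty^2$ and its analogue for $\theta$ give $\|(u,\theta)\|_{L^\infty L^6}\lesssim\varepsilon^{-1/3}$.

Next, $\varepsilon(u,\theta)$ is bounded in $W^{1,3}L^p\cap L^3W^{2,p}$. Its initial value is bounded in the trace space $B^{4/3}_{p,3}\supset W^{7/5,p}$. It is therefore bounded in $L^\infty B^{4/3}_{p,3}$, uniformly in $T$. Interpolating with $\varepsilon\|(u,\theta)\|_p\lesssim\varepsilon^{2/3}$, and using $N\le R$ for $\sigma$, we obtain
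$$\varepsilon\|(u,\theta)\|_{L^\infty W^{1,p}}\lesssim\varepsilon^{1/6},\qquad\varepsilon\|\sigma\|_{L^\infty W^{1,p}}\lesssim\varepsilon^{1/3}.\tag{3.1}$$
In particular $\frac12\le\rho,\mathcal T\le2$.

We also have $\rho d=-\Sigma-\varepsilon u\cdot\nabla\sigma$ and $\varepsilon\|u\|_6\|\nabla\sigma\|_3\lesssim1$. Interpolation in time gives $\|\sigma\|_{L^pW^{1,p}}\lesssim\varepsilon^{-\frac23(1-\frac3p)}$. Therefore
$$\|d\|_{L^\infty L^2}\lesssim1,\qquad\|\Sigma\|_p\lesssim a,\qquad\varepsilon\|\sigma u\|_{L^pW^{1,p}}\lesssim\varepsilon^{1/7}.\tag{3.2}$$

Split $u=z+w$ with $z=Bd$. Then $w$ is in the domain of $A$, and $\mathcal Lz$ is a gradient. Put
$$G=\mathbb M-\rho u\otimes u,\qquad m=P(\rho u),\qquad y=P(z+\varepsilon\sigma u).$$
Projecting the momentum equation gives
$$m=w+y,\qquad m_t+Aw=P(\operatorname{div}G+\lambda u).\tag{3.3}$$
Applying $A^{-1}$, we get
$$w=w_*-\eta_t,\qquad w_*=S(\operatorname{div}G+\lambda u),\qquad\eta=S(\rho u).\tag{3.4}$$
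Writing the viscous term as a time derivative in this way is in the spirit of the auxiliary variable used for viscoelastic flow in [18].

### Step 1. The flow and the magnetic field

We have $F'=\Gamma F$ with $\Gamma=(\nabla u)\circ X$. Fix $c_0$ so that $\|F-I\|_{\mathbb A}\le c_0$ implies $|F-I|\le\frac12$. Work on the largest interval $[0,T']\subset[0,T]$ on which $\|F-I\|_{\mathbb A}\le c_0$. There $X$ is a uniformly bi-Lipschitz diffeomorphism of $\bar\Omega$, and (2.3) gives $\|H\|_{\mathbb A}\le C$.

Clearly $\|\Gamma\|_{\mathbb A}\lesssim a/\varepsilon$. We verify the decomposition in Lemma 2.3 with $\delta=\gamma/4$, separately for $\nabla w$ and $\nabla z$.

*The solenoidal part.* Let $f_\ell$ denote extension of $f$ to $\mathbb R^3$, followed by convolution with an even mollifier at scale $\ell$. Since $s+\delta<\gamma$, (E1) and (2.1) give
$$\|w\|_{W^{s+\delta,q}}+\|\eta\|_{W^{2+s+\delta,q}}\lesssim a,\qquad\|w_*\|_{W^{1+s,q}}\lesssim a^2 .$$
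By (3.4),
$$\nabla w=\nabla w_\ell+\nabla(w_*-(w_*)_\ell)+u\cdot\nabla\nabla(\eta-\eta_\ell)-D_t\nabla(\eta-\eta_\ell).$$
In $\mathbb A$, the first term is $\lesssim\ell^{\delta-1}a$ and the next two are $\lesssim a^2$. Moreover $\|\nabla(\eta-\eta_\ell)\|_{\mathbb A}\lesssim\ell^{1+\delta}a$. Composition with $X$ turns $D_t$ into $\partial_t$ and gives the required decomposition.

*The compressible part.* Since $d=-D_t\log\rho$,
$$\nabla z=-D_t(\nabla B\log\rho)+[u\cdot\nabla,\nabla B]\log\rho .$$
We have $\|\nabla B\log\rho\|_{W^{1,p}}\lesssim\varepsilon a$. By Lemma 2.2 the commutator is $\lesssim\|u\|_{W^{2,p}}\,\varepsilon a\lesssim a^2$ in $W^{1,p}$. This gives the decomposition when $\ell^{1+\delta}\ge\varepsilon$. When $\ell^{1+\delta}<\varepsilon$ we take $n_\ell=0$, which is allowed because
$$\|\nabla z\|_{C^\gamma}\lesssim\|\nabla z\|_p^{9\gamma}\|\nabla z\|_{W^{1,p}}^{1-9\gamma}\lesssim\varepsilon^{9\gamma-1}a\le\ell^{\delta-1}a .$$

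Lemma 2.3 now gives $\|F-I\|_{\mathbb A}=\iota$, so $T'=T$. Finally,
$$\partial_iF(t)=\int_0^tF(t)F(\tau)^{-1}\,\partial_i\Gamma(\tau)\,F(\tau)\,d\tau .$$
Together with (2.3), this yields
$$\|H\|_{\mathbb A}\le C,\qquad\varepsilon\|H(t)\|_{W^{1,p}}\le C\varepsilon\|H(0)\|_{W^{1,p}}+C\int_0^t\varepsilon\|u\|_{W^{2,p}}\le C+\iota.\tag{3.5}$$

### Step 2. Energy estimates

Test (1.1) with $(\sigma,u,\theta)$. The singular terms cancel, and
$$\begin{aligned}&\tfrac12\tfrac d{dt}\int(\sigma^2+\rho|u|^2+\rho\theta^2)+\mathcal B(u,u)+\kappa\|\nabla\theta\|_2^2\\&\qquad=\lambda\|u\|_2^2+\int(\sigma\theta-\tfrac12\sigma^2-\pi\theta)d+\int\operatorname{div}\mathbb M\cdot u+\varepsilon\int\Phi\theta .\end{aligned}$$
The right side is $\lesssim a+\|u\|_{H^1}+\varepsilon^{1/6}\|u\|_{H^1}^2$, so its time integral is $\iota$.

Next apply $\varepsilon\partial_t$, which preserves the boundary conditions, and test with $(\Sigma,U,\Theta)$. The singular terms cancel again. Since $\rho_t=\Sigma$,
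$$\tfrac12\tfrac d{dt}\int(\Sigma^2+\rho|U|^2+\rho\Theta^2)+\mathcal B(U,U)+\kappa\|\nabla\Theta\|_2^2=\lambda\|U\|_2^2+I_1+I_2+I_3+I_4,$$
where
$$\begin{aligned}
I_1&=-\int\Big[\tfrac12d\Sigma^2+\Sigma(|U|^2+\Theta^2)+(\mathcal T\Sigma+\rho\Theta)d\Theta+\rho\Theta\,U\cdot\nabla\theta+\varepsilon\Sigma\big((u\cdot\nabla u)\cdot U+\Theta\,u\cdot\nabla\theta\big)\Big],\\
I_2&=\int\Big[-\Sigma\operatorname{div}(\sigma U)+(\Sigma\theta+\sigma\Theta-\pi\Theta)\operatorname{div}U-\rho(U\cdot\nabla u)\cdot U\Big],\\
I_3&=2\varepsilon\int\Theta\,\mathbb S(u):\nabla U,\qquad I_4=\varepsilon\langle(\operatorname{div}\mathbb M)_t,U\rangle .
\end{aligned}$$
By (3.1) and (3.2),
$$|I_1|\lesssim b(a+b)^2,\qquad|I_3|\lesssim\varepsilon^{1/6}\|U\|_{H^1}\|\Theta\|_{H^1}.$$
In the last term of $I_2$ we integrate by parts to remove the derivative from $u$. Since $\Sigma,U,\Theta$ are bounded in $L^\infty L^2$, we get $|I_2|\lesssim a\|U\|_{H^1}$. By (2.4) and (3.5),
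$$|I_4|\lesssim a\|U\|_{H^1}+\|\nabla u\|_2\|U\|_{2p/(p-2)} .$$
As $2p/(p-2)<6$, interpolation gives $\|U\|_{L^2L^{2p/(p-2)}}=\iota$. Thus every term has time integral $\iota$, and the first two terms of $N(T)$ are at most $C+\iota$.

### Step 3. The divergence

Multiply $d=-\varepsilon\sigma_t-\varepsilon\operatorname{div}(\sigma u)$ by $|d|^{p-2}d$ and integrate by parts in time:
$$\iint|d|^p=-\varepsilon\Big[\int\sigma|d|^{p-2}d\Big]_0^T+(p-1)\iint\sigma|d|^{p-2}\operatorname{div}U-\varepsilon\iint|d|^{p-2}d\operatorname{div}(\sigma u).\tag{3.6}$$
Let $\chi=\frac{p-3}{p-2}\le\frac1{11}$. Hölder's inequality gives
$$\int|d|^{p-1}\le\|d\|_2^{2-2\chi}\|d\|_p^{p\chi},\qquad\big\||d|^{p-2}\big\|_2\le\|d\|_2^{1-2\chi}\|d\|_p^{p\chi}.$$
By (3.1), the first term on the right of (3.6) is $\lesssim\varepsilon^{1/3-5p\chi/6}\le\varepsilon^{1/11}$. By (3.2), the third is $\lesssim\varepsilon^{1/7}$. The second is
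$$\lesssim\int a\,\|\nabla U\|_2\,\|d\|_p^{p\chi}\,\|d\|_2^{1-2\chi}\,dt .$$
Apply Hölder's inequality in time with reciprocal exponents $\frac13,\frac12,\chi,\frac16-\chi$, and use $\|d\|_{L^\infty L^2}\lesssim1$. We obtain
$$\|d\|_{L^pL^p}^p\lesssim\varepsilon^{1/11}+\|d\|_{L^2L^2}^{1/7}=\iota.\tag{3.7}$$

### Step 4. Pressure, temperature and second derivatives

Put $g=b+\varepsilon\|H\|_{W^{1,p}}+\varepsilon^{1/6}a$, so that $\|g\|_{L^3}=\iota$. The equations give
$$\kappa\varepsilon\Delta\theta=\rho\Theta+d+\varepsilon\rho u\cdot\nabla\theta+\varepsilon\pi d-\varepsilon^2\Phi,$$
$$\varepsilon u=W\pi+\mathcal L^{-1}f_1,\qquad f_1=-\rho U-\varepsilon\rho u\cdot\nabla u+\varepsilon\operatorname{div}\mathbb M+\varepsilon\lambda u .$$
By (3.1) and (3.5),
$$\varepsilon\|\theta\|_{W^{2,p}}+\|f_1\|_p\lesssim g.\tag{3.8}$$
Let $J=(1-\varepsilon^2\Delta_N)^{-1}$. By (E3) it is uniformly bounded on $W^{1,p}$ and on the domain of $\Delta_N$. Moreover
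$$\varepsilon\|Jf\|_{W^{1,p}}\le C\|f\|_p,\qquad\|\theta-J\theta\|_{W^{1,p}}=\varepsilon^2\|J\Delta\theta\|_{W^{1,p}}\lesssim g .$$

Set $\psi=\sigma+J\theta-\Pi(\sigma+\theta)$, which has mean zero. Insert $\varepsilon d=K\pi+\operatorname{div}\mathcal L^{-1}f_1$ into the continuity equation. This gives $\varepsilon^2D_t\psi+\tilde K\psi=f_2$, where
$$f_2=\varepsilon J\Theta+\varepsilon^2u\cdot\nabla J\theta-\varepsilon^2\sigma d-\varepsilon\Pi(\Sigma+\Theta)-K(\theta-J\theta+\varepsilon\sigma\theta)-\operatorname{div}\mathcal L^{-1}f_1 .$$
This is an operator form of the damping of the density found by Matsumura and Nishida [19]. Since $W^{1,p}$ is an algebra, (3.1) and (3.8) give
$$\|f_2\|_{W^{1,p}}+\varepsilon^2\|u\|_{W^{2,p}}\|\psi\|_{W^{1,p}}\lesssim g .$$

Fix $t$, and let $E(\tau)=e^{-(t-\tau)\tilde K/\varepsilon^2}$. Then
$$D_\tau(E\psi)=\varepsilon^{-2}Ef_2+[u\cdot\nabla,E]\psi .$$
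We apply Lemma 2.2 and the transport inequality
$$\tfrac d{d\tau}\|\phi\|_{W^{1,p}}\le C\|\nabla u\|_\infty\|\phi\|_{W^{1,p}}+\|D_\tau\phi\|_{W^{1,p}}$$
to $\phi=E\psi$, and integrate over $(0,t)$. The result is
$$\|\psi(t)\|_{W^{1,p}}\le Ce^{-ct/\varepsilon^2}\|\psi(0)\|_{W^{1,p}}+O\Big(\int_0^t\varepsilon^{-2}e^{-c(t-\tau)/\varepsilon^2}g(\tau)\,d\tau\Big).\tag{3.9}$$
The kernel has $L^1$ norm $O(1)$ and $L^{3/2}$ norm $O(\varepsilon^{-2/3})$. Hence
$$\|\psi\|_{L^3W^{1,p}}+\varepsilon^{2/3}\|\psi\|_{L^\infty W^{1,p}}\le C+\iota .$$
We also have
$$\varepsilon\|u\|_{W^{2,p}}+\|\nabla(\sigma+\theta)\|_p\le C\|\psi\|_{W^{1,p}}+O(g),\tag{3.10}$$
and $\varepsilon^2\frac d{dt}\|J\theta\|_{W^{1,p}}^3\lesssim a^2b$. Therefore
$$\varepsilon\|(u,\theta)\|_{L^3W^{2,p}}+\|\sigma+\theta\|_{L^3W^{1,p}}+\varepsilon^{2/3}\|\sigma\|_{L^\infty W^{1,p}}\le C+\iota .$$

It remains to separate $\theta$ from $\sigma$. Let $\Lambda=-\frac\kappa2\Delta_N$. Eliminating $d/\varepsilon$ from the temperature equation gives
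$$2(\theta_t+\Lambda\theta)=(\sigma+\theta)_t+f_3,\qquad f_3=\varepsilon\Phi-\sigma\Theta+\theta\Sigma-\rho u\cdot\nabla\theta+\mathcal Tu\cdot\nabla\sigma .$$
Since $\|\nabla u\|_{2p}^2\lesssim\|u\|_\infty\|u\|_{W^{2,p}}$, we have $\|f_3\|_p\lesssim a(a+b)$, which is bounded in $L^{3/2}(0,T)$. Duhamel's formula reads
$$2\theta=e^{-t\Lambda}(\theta-\sigma)(0)+(\sigma+\theta)-\Lambda\int_0^te^{-(t-\tau)\Lambda}(\sigma+\theta)\,d\tau+\int_0^te^{-(t-\tau)\Lambda}f_3\,d\tau .$$
In $W^{1,p}$ the first term is at most $Ct^{-3/10}$. The third is controlled by (E3). The last is $\iota$ in $L^3W^{1,p}$, because $\|t^{-1/2}\|_{L^{3/2}(0,T)}=\iota$. Hence $\|(\sigma,\theta)\|_{L^3W^{1,p}}\le C+\iota$.

### Step 5. The Hölder norm of the velocity

By (E1) and (3.2), $\|(z,y)\|_{L^pW^{1,p}}\lesssim1$. In particular $\|z\|_{L^3C^\gamma}=\iota$.

Write $f^{[\tau]}(t)=f(t-\tau)-f(t)$ for $\tau<t<T$. Solving (3.3) for $w$ and integrating by parts in time, we obtain
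$$w(t)=e^{-tA}\big(m(0)-y(t)\big)+\int_0^te^{-(t-\tau)A}P(\operatorname{div}G+\lambda u)\,d\tau+\int_0^tAe^{-\tau A}y^{[\tau]}(t)\,d\tau .$$
In $C^\gamma$, the first term is $\lesssim t^{-1/4-\gamma/2}+t^{-\gamma}\|y(t)\|_{W^{1,p}}$. This is $\iota$ in $L^3(0,T)$, since $\gamma<\frac13-\frac1p$.

By (2.1), the second term is bounded by the convolution of $t^{-1/2-\gamma}$ with $a^2\in L^{3/2}$. This is also $\iota$ in $L^3(0,T)$.

By (2.2), the $L^3C^\gamma$ norm of the third term is
$$\lesssim T^{4\gamma}+\int_0^T\tau^{-1-\gamma}\|y^{[\tau]}\|_{L^3(\tau,T;L^\infty(\partial\Omega))}\,d\tau.\tag{3.11}$$
The integral occurs only in case (D), which we now assume.

Then $y=m$ on $\partial\Omega$, and $m$ is bounded in $L^2H^1$. Since $\|G\|_2\lesssim a$, the field $\eta_t=w_*-w$ is also bounded in $L^2H^1$. Thus $\|\eta^{[\tau]}\|_{L^2H^1}\lesssim\tau$. As $m=A\eta$,
$$\|m^{[\tau]}\|_2\lesssim\|\eta^{[\tau]}\|_{H^1}^{1/2}\|\eta^{[\tau]}\|_{H^3}^{1/2}\lesssim\|\eta^{[\tau]}\|_{H^1}^{1/2}\|m^{[\tau]}\|_{H^1}^{1/2}.$$
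The trace inequality $\|f\|_{L^2(\partial\Omega)}^2\lesssim\|f\|_2\|f\|_{H^1}$ now gives the key bound
$$\|y^{[\tau]}\|_{L^2(\tau,T;L^2(\partial\Omega))}\lesssim\tau^{1/4}.$$
Since $W^{1,p}\subset C^{10\gamma}$ and $\partial\Omega$ is two-dimensional,
$$\|f\|_{L^\infty(\partial\Omega)}\lesssim\|f\|_{L^2(\partial\Omega)}^{5\gamma}\|f\|_{W^{1,p}}^{1-5\gamma}.$$
Also $\frac{5\gamma}2+\frac{1-5\gamma}p\le\frac13$. So the norm inside the integral in (3.11) is $\lesssim\tau^{5\gamma/4}$, and (3.11) is $\lesssim T^{\gamma/4}$. In both cases, therefore, $\|u\|_{L^3C^\gamma}=\iota$.

### Conclusion

Steps 2–5 give $N(T)\le C+\iota$, and we may assume $N(0)\le C$. Take $R=C+2$, and then $T$ and $\varepsilon_0$ so small that $\iota\le1$. Since $N$ is continuous, $N\le C+1$ up to time $\min(T,T_\varepsilon)$.

For fixed $\varepsilon$, this bounds $(\sigma,u,\theta,H)$ in $L^\infty W^{1,p}$ and $(u_t,\theta_t)$ in $L^\infty L^2$. Elliptic regularity then bounds $u$, and next $\theta$, in $L^\infty H^2$. By §2.2, $T_\varepsilon>T$. This proves Proposition 3.1 and Theorem 1. ∎

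## 4. Proof of Theorem 2

The argument applies on any fixed interval covered by a bounded number of intervals from Proposition 3.1. We pass to subsequences freely.

**Compactness.** The derivative $H_t=\operatorname{curl}(u\times H)$ is bounded in $L^\infty H^{-1}$. So $H\to h$ uniformly, and also in $C\mathbb A_{s'}$ for $s'<s$.

The field $m$ is bounded in $L^2H^1$, and $m_t$ is bounded in $L^2(V\cap PL^2)^*$. The Aubin–Lions lemma gives $m\to v$, hence $Pu\to v$, in $L^2L^2$. The field $Qu=\nabla\Delta_N^{-1}d$ is bounded in $L^pW^{1,p}$, and it tends weakly to zero by the continuity equation.

Thus $Pu$ is bounded in $L^3C^\gamma$ and converges in $L^2C(\bar\Omega)$. Also $u\rightharpoonup v$ in $L^2V$, and the induction equation passes to the limit.

**Temperature.** Since $\pi=\rho\theta+\sigma$,
$$\varepsilon\pi_t+2d=\varepsilon f_4,\qquad f_4=\kappa\Delta\theta-\pi d+\varepsilon\Phi-\operatorname{div}(\pi u),\tag{4.1}$$
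$$(\rho\theta-\sigma)_t+\operatorname{div}((\rho\theta-\sigma)u)=\kappa\Delta\theta-\pi d+\varepsilon\Phi.\tag{4.2}$$
By (1.3) and (3.1), $f_4$ and $(\rho\theta-\sigma)_t$ are bounded in $L^2(W^{1,p})^*$. Hence $\rho\theta-\sigma$ converges strongly in $L^2L^2$.

Testing (4.1) with $\pi\varphi$, for $\varphi\in C^1([0,T]\times\bar\Omega)$, shows that $\iint\pi d\varphi\to0$. Also $\varepsilon\Phi\to0$ in $L^1L^1$. The momentum equation gives $\nabla\pi\rightharpoonup0$. The identity $(\Pi\pi)'=\Pi(\varepsilon\Phi-\pi d)$, whose right side is bounded in $L^2(0,T)$, gives $\Pi\pi\to\bar\pi$ uniformly.

Let $\vartheta$ be the weak limit of $\theta$. Then $\rho\theta-\sigma\to2\vartheta-\bar\pi$, and (4.2) yields the equation and the initial value for $\vartheta$.

**Momentum.** Put $j=\rho u=m+Qj$. Since $m\to v$ strongly and $Qj\rightharpoonup0$, it remains to show that
$$\iint Qj\otimes Qj:\nabla\varphi\to0\tag{4.3}$$
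for smooth solenoidal $\varphi$ with $\varphi\cdot n=0$. We use the identity of Lions and Masmoudi [20].

Let $-\Delta e_k=\nu_k^2e_k$, $\nu_k>0$, be the normalized nonconstant Neumann eigenfunctions. The fields $E_k=\nabla e_k/\nu_k$ form an orthonormal basis of $QL^2$. Put
$$j_k=(j,E_k),\qquad\pi_k=(\pi,e_k),\qquad j^n=\sum_{k\le n}j_kE_k,\qquad\pi^n=\sum_{k\le n}\pi_ke_k .$$
Since $\operatorname{div}j=-\Sigma$ is bounded in $L^\infty L^2$,
$$\|Qj-j^n\|_2\lesssim\nu_n^{-1},\qquad\|Qj-j^n\|_{L^2(\partial\Omega)}\lesssim\nu_n^{-1/2}.\tag{4.4}$$
Test the momentum equation with $E_k$, and (4.1) with $e_k$. For $Z_k=j_k+i\pi_k/\sqrt2$ we find
$$\varepsilon Z_k'=i\sqrt2\,\nu_kZ_k+r_k,\qquad\|r_k\|_{L^2(0,T)}\lesssim_k\varepsilon\big(1+\|\nabla u\|_{L^2L^2(\partial\Omega)}\big)\lesssim\sqrt\varepsilon.\tag{4.5}$$
The last step uses the trace inequality and $\|u\|_{L^2H^2}\lesssim\varepsilon^{-1}$.

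Thus $\varepsilon\partial_tj^n+\nabla\pi^n$ and $\varepsilon\partial_t\pi^n+2\operatorname{div}j^n$ are $O_n(\sqrt\varepsilon)$ in $L^2L^2$. Consequently
$$\operatorname{div}(j^n\otimes j^n)=\nabla\big(\tfrac12|j^n|^2-\tfrac14(\pi^n)^2\big)-\tfrac\varepsilon2\partial_t(\pi^nj^n)+O_n(\sqrt\varepsilon).$$
This proves (4.3) with $j^n$ in place of $Qj$. By (4.4) we may let $n\to\infty$. ∎

## 5. Proof of Theorem 3

**(a)** The damping effect is that of [7], but we need no boundary layer construction.

On $\partial\Omega$ we have $Qj=-m$ and $v=0$. Since $m\to v$ in $L^2L^2$ and $m$ is bounded in $L^2H^1$, it follows that $Qj\to0$ in $L^2L^2(\partial\Omega)$.

Fix one of the values $\nu$ taken by the $\nu_k$, an index $n$ with $\nu_n>\nu$, and $L>0$. By (4.5),
$$j^n(t+\varepsilon\tau)=\sum_{k\le n}\operatorname{Re}\big(e^{i\sqrt2\nu_k\tau}Z_k(t)\big)E_k+O_{n,L}(\sqrt\varepsilon)$$
in $L^2(0,T-\varepsilon L;C(\bar\Omega))$, uniformly for $\tau\in[0,L]$. Multiply by $e^{-i\sqrt2\nu\tau}$, average over $\tau$, and use (4.4). This gives
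$$\limsup_{\varepsilon\to0}\Big\|\sum_{\nu_k=\nu}Z_kE_k\Big\|_{L^2L^2(\partial\Omega)}\lesssim\nu_n^{-1/2}+C_n/L .$$
Let $L\to\infty$, and then $n\to\infty$. By (S), the traces of the $E_k$ with $\nu_k=\nu$ are linearly independent. Hence every $Z_k\to0$ in $L^2(0,T)$.

With the uniform bounds, this gives $Qu\to0$ in $L^2C(\bar\Omega)$ and $\pi\to\bar\pi$ in $L^2L^2$. Part (a) follows.

**(b)** Suppose that $u$ is bounded in $L^2(0,T';H^2)$ along a sequence. Then $r_k=O(\varepsilon)$ in (4.5), so $|Z_k(t)|\ge|Z_k(0)|-C_k\sqrt t$. By hypothesis, $Z_k(0)$ has a nonzero limit for some $k$. This contradicts $Z_k\to0$.

**(c)** Denote the given solution by $(\bar v,\bar h,\bar\vartheta)$.

*Uniqueness.* Let $(v,h,\vartheta)$ be any limit from Section 4, on a subinterval of $[0,T_1]$ starting at $0$. Put $v'=v-\bar v$ and $h'=h-\bar h$. Then
$$h'_t+v\cdot\nabla h'=h'\cdot\nabla\bar v+h\cdot\nabla v'-v'\cdot\nabla\bar h .$$
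We may test this with $h'$ by DiPerna–Lions theory [21], since $h'$ is bounded and $v\in L^2H_0^1$. We may test the equation for $v'$ with $v'$, since $v,\bar v\in L^2L^\infty$. The result is
$$\tfrac d{dt}\|(v',h')\|_2^2+2\mu\|\nabla v'\|_2^2\lesssim\|\nabla\bar v\|_\infty\|(v',h')\|_2^2+\big(\|(h,\bar h)\|_\infty+\|\nabla\bar h\|_3\big)\|h'\|_2\|\nabla v'\|_2 .$$
Gronwall's lemma gives $v'=h'=0$, and then $\vartheta=\bar\vartheta$. Moreover $\bar\vartheta\in L^\infty H^1$, because $\bar v\in L^2L^\infty$ and $\bar\vartheta(0)\in H^1$.

*Setting up the iteration.* Let $s_k=s_0(1+1/k)$. Choose $M_1$ so that $\mathcal D_{s_1}(0)\le M_1$ and, for all $s\in[s_0,2s_0]$ and almost all $t\le T_1$,
$$\|(\bar\pi-\bar\vartheta,\bar v,\bar\vartheta)\|_6+\|(\bar\pi-\bar\vartheta,\bar\vartheta)\|_{W^{2/5,p}}+\|\bar h\|_{\mathbb A_s}\le M_1-1 .$$
Let $T=T(M_1)$ be given by Proposition 3.1, and put $\tau_k=\min(T_1,(k+1)T/2)$.

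Assume inductively that, for small $\varepsilon$, the interval $[0,\tau_k]$ splits into $k$ intervals of length at most $T$ whose left endpoints $t_i^\varepsilon$ satisfy $\mathcal D_{s_i}(t_i^\varepsilon)\le M_1$. This holds for $k=1$. By Section 4, part (a) and uniqueness, the whole family converges on $[0,\tau_k]$. We show that the terms of $\mathcal D_s$ containing a power of $\varepsilon$ tend to zero there.

*The time derivatives.* We have
$$U+\varepsilon\sigma U+\varepsilon\Sigma u=-\nabla\pi+\varepsilon\operatorname{div}(\mathbb S(u)+G)\to0\quad\text{in }L^2H^{-1}.$$
Since $U$ is bounded in $L^2H^1_0$, it follows that $U\to0$ in $L^2L^2$. Identity (3.6), with exponent $2$ in place of $p$, gives
$$\iint d^2=-\iint\nabla\sigma\cdot U+o(1)\to0 .$$
Hence also $\Sigma\to0$ in $L^2L^2$. The temperature equation gives $\Theta\to0$ in $L^2(W^{1,p})^*$. As $\Theta$ is bounded in $L^2H^1$, it tends to zero in $L^2L^2$. By interpolation and (3.7), $b\to0$ in $L^1(0,\tau_k)$.

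*The magnetic field.* On each of the $k$ intervals, (3.5), (3.9) and (3.10) give
$$\varepsilon\|H(t)\|_{W^{1,p}}\lesssim\varepsilon\|H(t_i^\varepsilon)\|_{W^{1,p}}+o(1)+\int_{t_i^\varepsilon}^t\varepsilon\|H\|_{W^{1,p}} .$$
By Gronwall's lemma, $\varepsilon\|H\|_{W^{1,p}}\to0$ uniformly on $[0,\tau_k]$.

*Restart.* By (1.3) and (3.1), the remaining weighted terms of $\mathcal D_s$ tend to zero in $L^1(0,\tau_k)$. By interpolation, $(\sigma,u,\theta)$ converges in $L^2L^6$ and $(\sigma,\theta)$ converges in $L^2W^{2/5,p}$. Also $H\to\bar h$ in $C\mathbb A_{s_{k+1}}$. Therefore
$$\int_0^{\tau_k}\big(\mathcal D_{s_{k+1}}(t)-M_1+1\big)_+\,dt\to0 .$$
If $\tau_k<T_1$, then for small $\varepsilon$ there is $t_{k+1}^\varepsilon\in(\tau_k-T/4,\tau_k)$ with $\mathcal D_{s_{k+1}}(t_{k+1}^\varepsilon)\le M_1$. Proposition 3.1, applied at this time, extends the solution beyond $\tau_{k+1}$. This completes the induction, which reaches $T_1$ in finitely many steps. ∎
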